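# ORTHOGONAL ARRAYS AND NESTED SPACE-FILLING DESIGNS OF STRENGTH THREE WITH ALMOST LINEAR RUN SIZE

Claude

*Autonomous unpublished manuscript*

For every fixed number of levels, we construct orthogonal arrays of strength three with $k$ factors and $k^{1+o(1)}$ runs. Rao's lower bound therefore has the correct exponent at strength three. With three or more levels, no regular fraction can attain this exponent. The arrays yield nested space-filling designs with any fixed number of layers, three-dimensional stratification and an almost linear number of runs.

**1. Introduction.** A computer experiment with many inputs calls for a design whose low-dimensional projections are evenly filled. Orthogonal arrays (OAs) are a standard source of such designs. An OA of strength $t$ gives a Latin hypercube design that is stratified in every $t$ dimensions [Owen (1992) and Tang (1993)]. When a code can be run at several accuracies, a nested sequence of such designs is needed. Qian, Ai and Wu (2009), called QAW below, obtained these from Kronecker products of OAs and nested difference matrices. Their arrays have strength two and two layers, and they proposed higher strength and more layers as topics for further work. Later constructions include He and Qian (2011) and Sun, Liu and Qian (2014).

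The basic question about these designs is how many runs they require. Let $F(k,s,t)$ be the smallest run size of an OA with $k$ factors, $s$ levels and strength $t$. The largest layer of a nested array is an ordinary OA, and nesting costs only a constant factor (see Section 7). The question is thus about the growth of $F(k,s,t)$ in $k$. Rao (1947) proved a lower bound of order $k^{\lfloor t/2\rfloor}$. At strength three it reads

$$F(k,s,3)\ge 1+k(s-1)+(k-1)(s-1)^2. \tag{1}$$

Research Problem 2.33 of Hedayat, Sloane and Stufken (1999) asks how far Rao's bound is from the truth when $s$ and $t$ are fixed and $k$ is large. Kuperberg, Lovett and Peled (2017) and Harvey and Sahami (2024) showed that it is correct up to a constant factor in the exponent.

The order of Rao's bound is correct at strength two. At strength three it is correct for $s=2$, by folding over a Hadamard matrix [Seiden (1954)]. For a prime power $s\ge3$, the best exponents known to us come from regular fractions, or equivalently from caps in finite geometries. They give $k^{\kappa+o(1)}$ runs with $\kappa\approx1.37$ for $s=3$ [Edel (2004) and Lu (2026)], and with $\kappa$ tending to $3/2$ as $s$ grows [see the survey in Yekhanin and Dumer (2004)]. By the cap set theorem of Ellenberg and Gijswijt (2017), this approach can never reach $\kappa=1$. When $s$ is not a prime power, the usual product construction adds the exponents of the prime power factors.

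In this article we determine the exponent at strength three for every number of levels. Theorem 3 states that

$$F(k,s,3)\le k\exp\{C_s(\log k)^{2/3}(\log\log k)^{1/3}\}. \tag{2}$$

The construction has two stages. First we build an array of strength three in which a small proportion of the runs have negative multiplicity. Then we take a Kronecker power of it and remove the negative runs without changing any three-factor margin.

The closest earlier work is Yekhanin (2026), who used the spheres of Behrend (1946) to pass the cap set barrier for nonlinear codes of distance four. Nonlinear codes have no duals, so his result does not produce OAs. We use the same spheres, and most of our work goes into making the level counts exactly equal. Negative multiplicities are a classical device in design theory [Graver and Jurkat (1973)], and Dillon (2025) found small signed spherical designs of fixed strength. Other borrowed ideas are credited where they are used.

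Section 2 sets up notation. Section 3 gives the method for removing negative runs. Section 4 constructs a family of arrays of strength two, and Section 5 combines them into the required signed array. The bound (2) is proved in Section 6. Nested designs are obtained in Section 7, and Section 8 closes with some remarks.

## 2. Notation and definitions.

2.1. *Preliminaries.* An $\mathrm{OA}(n,k,s,t)$ is an $n\times k$ matrix on $s$ symbols such that, in any $t$ or fewer columns, all level combinations appear equally often. Rows are called runs and columns are called factors. Runs may be repeated. Deleting factors, or collapsing the levels of a factor into groups of equal size, preserves strength. A difference matrix $D(b,c,v)$ is here a $b\times c$ matrix over $\mathbb Z_v$ in which the difference of any two columns takes every value equally often.

Unless another range is given, $s\ge3$ is fixed. The letter $C$ denotes a constant that depends only on $s$ and may change from line to line. The symbol $O(\cdot)$ and the word "large" are understood in the same way. We need one crude existence result.

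LEMMA 1. *For each $v\ge2$ there is a constant $C_v$ such that, for every $L\ge2$, an $\mathrm{OA}(n,L,v,3)$ exists with $n\le L^{C_v}$.*

PROOF. If $v$ is prime, choose distinct elements $z_1,\ldots,z_L$ in a field of characteristic $v$ and order less than $vL$. Take one run $(\operatorname{tr}f(z_j))_{j\le L}$ for every polynomial $f$ of degree at most two. For composite $v$, take the Cartesian product of these arrays over the prime factors of $v$, counted with multiplicity. □

2.2. *Signed arrays.* A *signed array* with factor set $\mathcal A$ is a function $P:\mathbb Z_s^{\mathcal A}\to\mathbb Z$, where $P(y)$ is the multiplicity of the run $y$. It is an *array* if $P\ge0$. Its size is $n(P)=\sum_yP(y)$. Let $\omega$ be a primitive $s$th root of unity, and put

$$\widehat P(\xi)=\sum_yP(y)\,\omega^{\xi\cdot y},\qquad \xi\in\mathbb Z_s^{\mathcal A}.$$

The weight of $\xi$ is its number of nonzero entries. We say that $P$ has *strength $t$* if $\widehat P(\xi)=0$ for all $\xi$ of weight $1,\ldots,t$. By Fourier inversion, this agrees with the usual definition for arrays. Write $P\sim Q$ if $\widehat P(\xi)=\widehat Q(\xi)$ for all $\xi$ of weight at most three, including $\xi=0$.

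Let $P$ and $Q$ have factor sets $\mathcal A$ and $\mathcal B$. Their *Kronecker product* $P\otimes Q$ has factor set $\mathcal A\times\mathcal B$. Each pair of runs $y,z$ contributes the run $(y_a+z_b)_{a,b}$ with multiplicity $P(y)Q(z)$. This is the bilinear extension of the product used in QAW. It is associative, and $n(P\otimes Q)=n(P)n(Q)$. Part (ii) of the next lemma is well known for ordinary arrays.

LEMMA 2. (i) *If $P\sim P'$ and $Q\sim Q'$, then $P\otimes Q\sim P'\otimes Q'$.*

(ii) *If $P$ and $Q$ have strength three, then so does $P\otimes Q$.*

PROOF. Regard $\xi\in\mathbb Z_s^{\mathcal A\times\mathcal B}$ as a matrix, with vectors $\xi'$ of row sums and $\xi''$ of column sums. Then $\widehat{P\otimes Q}(\xi)=\widehat P(\xi')\widehat Q(\xi'')$. Neither $\xi'$ nor $\xi''$ has larger weight than $\xi$, which gives (i). A nonzero matrix with $\xi'=0$ and $\xi''=0$ has at least four nonzero entries, which gives (ii). □

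2.3. *Nested orthogonal arrays.* Let $H_1\supset\cdots\supset H_u$ be arrays with $k$ factors. For each factor $j$, let $s_{1j},\ldots,s_{uj}\ge2$ be integers, each dividing the one before it. Suppose that the levels of factor $j$ can be collapsed successively to these numbers of levels, in such a way that each $H_i$ has strength $t$ after the $i$th collapsing. We then call $(H_1,\ldots,H_u)$ a *nested orthogonal array* (NOA) of strength $t$ with $u$ layers. QAW treat the case $u=t=2$.

**3. Obtaining orthogonal arrays from signed arrays.** This section shows that a signed array with few negative runs is almost as useful as a true OA. Let $m\ge1$. Suppose that $P$, $U_+$ and $U_-$ are arrays of strength two on the same $L\ge3$ factors, and that:

(a) the signed array $I=P+U_+-U_-$ has strength three;

(b) $n(P)>0$, and all multiplicities in $P$ are divisible by $2m$;

(c) $n(U_+)+n(U_-)\le n(P)/(4ms^3)$.

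By Lemma 1, choose OAs $W_0$ and $W_1$ of strength three with $L$ factors and at most $L^C$ runs each. The levels of $W_0$ are all of $\mathbb Z_s$, and the levels of $W_1$ are $1,\ldots,s-1$. Put $K=2m\,n(W_0)n(W_1)$, and define the arrays

$$R=\Bigl(1+\frac1{2m}\Bigr)P,\qquad S=P+U_++U_-,\qquad V=(2m+1)U_++(2m-1)U_-.$$

Let $V*W_1$ be the array on $L$ factors consisting of all sums of a run of $V$ and a run of $W_1$. Put

$$Q=(s-1)^3n(W_0)\,(V*W_1)+n(W_1)\bigl[n(I)-\{1+(s-1)^3\}n(V)\bigr]W_0 \tag{3}$$

and

$$H=K\bigl(I^{\otimes m}+S^{\otimes m}-R^{\otimes m}\bigr)+\sum_{j=1}^mR^{\otimes(j-1)}\otimes Q\otimes S^{\otimes(m-j)}. \tag{4}$$

The large arrays $W_0$ and $W_1$ occupy only one position in each product in (4). Their cost is therefore paid once rather than $m$ times.

THEOREM 1. *Under* (a)–(c), *the signed array $H$ in* (4) *is an $\mathrm{OA}(K\,n(I)^m,L^m,s,3)$, where $K\le2mL^C$.*

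PROOF. We first show that $H\ge0$. By (c), $n(I)\ge3n(P)/4$ and $n(V)\le3n(P)/(4s^3)$. The square bracket in (3) is therefore nonnegative, and $Q$ is an array.

Expand $I^{\otimes m}$ and $S^{\otimes m}$ into Kronecker products of $P$, $U_+$ and $U_-$. Each product has coefficient $\pm1$ in the first expansion and $1$ in the second. The product $P^{\otimes m}$ has coefficient $1$ in both. Hence

$$I^{\otimes m}+S^{\otimes m}\ge2P^{\otimes m}\ge\Bigl(1+\frac1{2m}\Bigr)^mP^{\otimes m}=R^{\otimes m},$$

and $H\ge0$.

Next we show that

$$Q\sim n(W_0)n(W_1)(I-V)=K(R-S). \tag{5}$$

The equality holds because $I-V=P-2m(U_++U_-)=2m(R-S)$. By (3), the two sides of the equivalence have the same size. Since $\widehat{V*W_1}=\widehat V\,\widehat W_1$, both have strength two. Let $\xi$ have weight three. A nontrivial character of $\mathbb Z_s$ has average $-1/(s-1)$ over the nonzero levels, so $\widehat W_1(\xi)=-n(W_1)/(s-1)^3$. Both sides therefore have coefficient $-n(W_0)n(W_1)\widehat V(\xi)$ at $\xi$. This proves (5).

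By Lemma 2(i), we may replace $Q$ by $K(R-S)$ in (4) without changing the equivalence class of $H$. The sum over $j$ then telescopes to $K(R^{\otimes m}-S^{\otimes m})$. Thus $H\sim KI^{\otimes m}$, which has strength three by Lemma 2(ii). □

EXAMPLE 1. For $s=3$, take $W_1$ to be a folded Hadamard matrix written with the symbols $1$ and $2$. Adding its runs to those of $V$ multiplies every normalized three-factor coefficient by $-1/8$. This change of sign allows positive runs to do the work of negative ones.

**4. Construction of arrays of strength two from difference matrices.** We now construct a family of arrays of strength two, all of the same size, whose three-factor aliasing can be computed. Put $J=6s$, and let $p$ be a large prime.

4.1. *A difference matrix whose number of rows is divisible by $p$.* The first step in the following proof is a standard use of the generalized conference matrix of a finite field.

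LEMMA 3. *There is a $D(n_M,p,J)$ with $p\mid n_M$ and $n_M\le Cp\log p$.*

PROOF. Let $\ell\equiv1\pmod J$ be prime, and let $\operatorname{ind}$ be a homomorphism from the multiplicative group of $\mathbb Z_\ell$ onto $\mathbb Z_J$. Index rows by $(x,z)\in(\mathbb Z_\ell\cup\{\infty\})\times\mathbb Z_J$ and columns by $y\in\mathbb Z_\ell$. Let the entry be $0$ if $x=\infty$, $z$ if $x=y$, and $\operatorname{ind}(x-y)$ otherwise.

Consider columns $y\ne y'$. As $x$ ranges outside $\{y,y'\}$, the ratio $(x-y)/(x-y')$ takes every nonzero value once, with value $1$ at $\infty$. The column difference is thus uniform on these rows. For $x=y$ or $x=y'$, it is uniform as $z$ varies. We have obtained a $D(J(\ell+1),\ell,J)$.

By the prime number theorem for arithmetic progressions, at least $p/(C\log p)$ such primes $\ell$ lie between $p$ and $2p$. The numbers $\ell+1$ are distinct modulo $p$. Let $T$ be their set of residues. By the Cauchy–Davenport theorem, the sums of $r$ elements of $T$ cover at least $\min\{p,r(|T|-1)+1\}$ residues. So some nonempty sum of $O(\log p)$ of the numbers $\ell+1$, with repetition allowed, is divisible by $p$. Keep $p$ columns of each corresponding matrix and stack the results. □

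Fix such a matrix $M$, with columns labeled by $\mathbb Z_p$. Give each row $x$ a label $\bar x\in\mathbb Z_p$, using every label equally often.

4.2. *The arrays $P_\Phi$.* Let the factor set $\mathcal A$ be a subset of $\mathbb Z_p^d$ of size $L\ge3$. Choose the following independently and uniformly:

- rows $x_1,\ldots,x_{d+1}$ of $M$;
- elements $\alpha\in\mathbb Z_p\setminus\{0\}$, $\gamma\in\mathbb Z_p$ and $\zeta\in\mathbb Z_J$;
- a permutation $\sigma$ of $\mathbb Z_s$;
- a run $(\rho_\theta)_{\theta\in\mathbb Z_p}$ of a fixed OA from Lemma 1, whose $J!$ levels are the permutations of $\mathbb Z_J$.

The number $n_0$ of possible choices satisfies

$$n_0\le p^Cn_M^{d+1}. \tag{6}$$

For $a=(a_1,\ldots,a_d)\in\mathcal A$, put

$$\theta_a=\gamma+\alpha\sum_{j=1}^d\bar x_ja_j\in\mathbb Z_p,\qquad Z_a=\zeta+\sum_{j=1}^dM(x_{j+1},a_j)\in\mathbb Z_J. \tag{7}$$

The two sums use the same rows, offset by one position. A similar offset underlies the capacity theorem of Gargano, Körner and Vaccaro (1994).

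Call a map $\Phi:\mathbb Z_p\times\mathbb Z_J\to\mathbb Z_s$ *balanced* if it takes each value exactly $6p$ times. For such a map, put

$$Y_a=\Phi\bigl(\theta_a,\rho_{\theta_a}(Z_a)\bigr).$$

Let $P_\Phi$ be the array with one run $(\sigma(Y_a))_{a\in\mathcal A}$ for each of the $n_0$ choices.

LEMMA 4. *For every balanced $\Phi$, the array $P_\Phi$ has strength two.*

PROOF. Let $a\ne b$, and let $i$ and $j$ be the first and last positions at which they differ. Condition on $\alpha$ and on all the rows except $x_i$ and $x_{j+1}$. Then $\theta_a-\theta_b$ is a uniformly distributed function of $x_i$ alone. Likewise, $Z_a-Z_b$ is a uniformly distributed function of $x_{j+1}$ alone. Because of $\gamma$ and $\zeta$, the pairs $(\theta_a,Z_a)$ and $(\theta_b,Z_b)$ are therefore independent and uniform. For fixed $\sigma$ and $\rho$, the map $(\theta,z)\mapsto\sigma(\Phi(\theta,\rho_\theta(z)))$ is balanced, and the result follows. □

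4.3. *Aliasing among three factors.* The random permutations reduce the aliasing of each triple of factors to one number. For $v\ge3$ and $y_1,y_2,y_3\in\mathbb Z_v$, define

$$\kappa_v(y_1,y_2,y_3)=\frac{v^2}{(v-1)(v-2)}\sum_{i\in\mathbb Z_v}\prod_{j=1}^3\Bigl(1[y_j=i]-\frac1v\Bigr).$$

LEMMA 5. *Suppose that a function on $\mathbb Z_v^3$ is invariant under simultaneous permutations of the symbols and sums to zero in each argument. Then it equals $\kappa_v$ multiplied by its value at $(0,0,0)$.*

PROOF. Such a function depends only on which arguments are equal. Summing over one argument with the other two equal determines its values when exactly two arguments agree. Summing with the other two distinct determines the remaining value. So the function is determined by its value at $(0,0,0)$. The function $\kappa_v$ has the stated properties and equals $1$ there. □

For distinct $a,b,c\in\mathcal A$, define

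$$\tau_\Phi(a,b,c)=\sum_{i\in\mathbb Z_s}\mathbb E\Bigl[\Bigl(1[Y_a=i]-\frac1s\Bigr)\Bigl(1[Y_b=i]-\frac1s\Bigr)\Bigl(1[Y_c=i]-\frac1s\Bigr)\Bigr].$$

Let $\xi$ have support $\{a,b,c\}$. Lemma 5 applies to the average of $\omega^{\xi_a\sigma(y_1)+\xi_b\sigma(y_2)+\xi_c\sigma(y_3)}$ over $\sigma$. It gives

$$\widehat P_\Phi(\xi)=K_\xi\,\tau_\Phi(a,b,c), \tag{8}$$

where $K_\xi$ does not depend on $\Phi$.

Let $\pi_i(\theta)$ be the proportion of $z\in\mathbb Z_J$ with $\Phi(\theta,z)=i$, and put $f_i=\pi_i-1/s$. Write $\langle\cdot\rangle$ for the average over $\mathbb Z_p$, so that $\langle f_i\rangle=0$. Define

$$\mu_\Phi=\sum_i\langle\pi_i(1-\pi_i)f_i\rangle,\qquad \nu_\Phi=\sum_i\langle\pi_i(1-\pi_i)(1-2\pi_i)\rangle.$$

From now on, $\lambda$ ranges over $\mathbb Z_p\setminus\{0,1\}$. Put

$$B_\Phi(\lambda)=p^{-2}\sum_i\sum_{y,y'\in\mathbb Z_p}f_i(y)f_i(y')f_i\bigl((1-\lambda)y+\lambda y'\bigr). \tag{9}$$

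Let $\Lambda_\lambda(a,b,c)$ be the proportion of the six orderings $(a',b',c')$ of $a,b,c$ for which $c'=(1-\lambda)a'+\lambda b'$ in $\mathbb Z_p^d$.

LEMMA 6. *There are functions $N_1$ and $N_2$ on triples of distinct factors, not depending on $\Phi$, such that at every such triple $(a,b,c)$,*

$$\tau_\Phi=\sum_i\mathbb E\bigl[f_i(\theta_a)f_i(\theta_b)f_i(\theta_c)\bigr]+\mu_\Phi N_1+\nu_\Phi N_2 \tag{10}$$

*and*

$$\sum_i\mathbb E\bigl[f_i(\theta_a)f_i(\theta_b)f_i(\theta_c)\bigr]=\sum_\lambda B_\Phi(\lambda)\Lambda_\lambda. \tag{11}$$

PROOF. Let $\iota_v(y,y')$ be $1$ if $y=y'$ and $-1/(v-1)$ otherwise. Fix $i$, and write $1[Y_a=i]-1/s=f_i(\theta_a)+e_a$. We first average over $\rho$. Any three of the permutations $\rho_\theta$ are independent and uniform. Hence $\mathbb E_\rho e_a=0$ and

$$\begin{aligned}
\mathbb E_\rho(e_ae_b)&=1[\theta_a=\theta_b]\,\iota_J(Z_a,Z_b)\,\{\pi_i(1-\pi_i)\}(\theta_a),\\
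\mathbb E_\rho(e_ae_be_c)&=1[\theta_a=\theta_b=\theta_c]\,\kappa_J(Z_a,Z_b,Z_c)\,\{\pi_i(1-\pi_i)(1-2\pi_i)\}(\theta_a).
\end{aligned}$$

The first formula is the covariance for sampling without replacement. The second follows from Lemma 5.

Next average over $\alpha$ and $\gamma$. These affect neither the $Z$'s nor the equalities among the $\theta$'s. They make $\theta_a$ uniform. When $\theta_a\ne\theta_c$, they make $(\theta_a,\theta_c)$ uniform over distinct pairs. Since $\langle f_i\rangle=0$, the average of $\{\pi_i(1-\pi_i)\}(\theta_a)f_i(\theta_c)$ is $\iota_p(\theta_a,\theta_c)\langle\pi_i(1-\pi_i)f_i\rangle$. Expanding the product in $\tau_\Phi$ now gives (10), with

$$\begin{aligned}
N_1&=\sum\mathbb E\bigl\{1[\theta_a=\theta_b]\,\iota_J(Z_a,Z_b)\,\iota_p(\theta_a,\theta_c)\bigr\},\\
N_2&=\mathbb E\bigl\{1[\theta_a=\theta_b=\theta_c]\,\kappa_J(Z_a,Z_b,Z_c)\bigr\}.
\end{aligned}$$

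The sum in $N_1$ is over the three choices of the factor that plays the role of $c$.

For (11), let $\psi(y)=\exp(2\pi\sqrt{-1}\,y/p)$ and write $f_i(\theta)=\sum_{r\ne0}\tilde f_i(r)\psi(r\theta)$. By (7), $\mathbb E\,\psi(r_1\theta_a+r_2\theta_b+r_3\theta_c)$ is $1$ if $r_1+r_2+r_3=0$ and $r_1a+r_2b+r_3c=0$. Otherwise it is $0$. A triple of nonzero residues with sum zero has a unique representation $r(1-\lambda,\lambda,-1)$ with $r\ne0$. Also, (9) is equivalent to

$$B_\Phi(\lambda)=\sum_i\sum_{r\ne0}\tilde f_i\bigl(r(1-\lambda)\bigr)\tilde f_i(r\lambda)\tilde f_i(-r). \tag{12}$$

So the left side of (11) equals $\sum_\lambda B_\Phi(\lambda)1[c=(1-\lambda)a+\lambda b]$. It is symmetric in $a,b,c$, and averaging over the six orderings gives (11). □

We will not need to evaluate $N_1$ or $N_2$.

**5. Construction of signed arrays with few negative runs.** We choose $\mathcal A$ and a map $\Phi_0$ for which the aliasing coefficients are small. The aliasing that remains is then cancelled exactly by small multiples of other arrays $P_\Phi$.

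5.1. *The factor set.* Let $h$ be an integer with $2\le h<p/3$, and put $q=\lfloor p/h\rfloor$. Following Behrend (1946), take $\mathcal A$ to be $L$ points of $\{0,\ldots,q-1\}^d$ with the same Euclidean length. The squared length takes at most $dq^2$ values, so this is possible whenever

$$3\le L\le q^{d-2}/d. \tag{13}$$

For $r\in\mathbb Z_p$, let $|r|$ be the least absolute value of an integer representing $r$. Call $\lambda$ *small* if some nonzero multiple $(r_1,r_2,r_3)$ of $(1-\lambda,\lambda,-1)$ has all $|r_j|\le h$. In particular, $\lambda=2$ is small.

LEMMA 7. *If $\lambda$ is small, then $\Lambda_\lambda=0$.*

PROOF. Otherwise, three distinct points of $\mathcal A$ satisfy $r_1a+r_2b+r_3c\equiv0\pmod p$, where the $r_j$ are nonzero integers of absolute value at most $h$ whose sum is divisible by $p$. Since $3h<p$, the sum is zero. After reordering and changing signs, we have $r_1,r_2>0$, $r_1+r_2\le h$ and

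$$r_1a+r_2b\equiv(r_1+r_2)c\pmod p.$$

All coordinates on both sides lie in $[0,p)$, so equality holds over the integers. But three distinct points of a sphere cannot be collinear. □

5.2. *The main array.* For $0\le\theta<p$ and $0\le z<J$, define the balanced map

$$\Phi_0(\theta,z)=\Bigl\lfloor\frac{J\theta+z}{6p}\Bigr\rfloor.$$

EXAMPLE 2. Let $s=3$ and $p=7$, so that $J=18$. The proportions $(\pi_0,\pi_1,\pi_2)$ are $(1/3,2/3,0)$ at $\theta=2$ and $(0,2/3,1/3)$ at $\theta=4$. At every other $\theta$, the level does not depend on $z$. The second coordinate is needed only because $p$ is not divisible by $s$.

LEMMA 8. *For $\Phi_0$ defined above,*

$$\sum_{\lambda\ \mathrm{not\ small}}|B_{\Phi_0}(\lambda)|+|\mu_{\Phi_0}|+|\nu_{\Phi_0}|\le C\,\frac{\log p}{h}.$$

PROOF. Each $\pi_i$ takes values in $\{0,1\}$ except at two points at most. Thus $|\mu_{\Phi_0}|+|\nu_{\Phi_0}|\le C/p$.

The total variation of $\pi_i$ around $\mathbb Z_p$ is at most $2$, so $|1-\psi(r)|\,|\tilde f_i(r)|\le2/p$. Since $|1-\psi(r)|\ge4|r|/p$, we obtain $|\tilde f_i(r)|\le1/(2|r|)$.

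If $\lambda$ is not small, every frequency triple in (12) has an entry of absolute value greater than $h$. As the triple sums to zero, at least two entries have absolute value greater than $h/2$. No triple occurs for two values of $\lambda$. The sum over $\lambda$ is therefore at most

$$3s\sum_{r\ne0}\frac1{2|r|}\sum_{\substack{|r'|>h/2\\|r+r'|>h/2}}\frac1{4|r'|\,|r+r'|}\le3s\sum_{r\ne0}\frac1{2|r|}\sum_{|r'|>h/2}\frac1{4|r'|^2}\le C\,\frac{\log p}{h},$$

where the first step uses the Cauchy–Schwarz inequality. □

5.3. *The correcting arrays.* Let $g:\mathbb Z_p\to\{-1,0,1\}$ equal $1$ on the $(p-1)/2$ consecutive residues starting at $-\lfloor p/4\rfloor$. Let it equal $-1$ on the next $(p-1)/2$ residues, and $0$ on the remaining one. Then $\langle g\rangle=0$. Define the integer

$$\beta=\sum_{y_1+y_2+y_3=0}g(y_1)g(y_2)g(y_3).$$

On the circle $\mathbb R/\mathbb Z$, the convolution of $\operatorname{sgn}\cos2\pi y$ with itself is $1-4|y|$ for $|y|\le1/2$. By Riemann sums,

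$$\frac{\beta}{p^2}\longrightarrow\int_{-1/2}^{1/2}\bigl|1-4|y|\bigr|\,dy=\frac12\qquad(p\to\infty).$$

Hence $p^2/4\le\beta\le p^2$ for large $p$.

For each $\lambda$, each $y\in\mathbb Z_p$ and each $\varepsilon\in\{-1,1\}^3$, put

$$w_1(\theta)=g((1-\lambda)\theta+y),\qquad w_2(\theta)=g(\lambda\theta-y),\qquad w_3(\theta)=g(-\theta),$$

and $w=\varepsilon_1w_1+\varepsilon_2w_2+\varepsilon_3w_3$. Choose $\Phi_{\lambda,y,\varepsilon}$ so that, for each $\theta$, level $0$ occurs $6+2w(\theta)$ times, levels $1$ and $2$ occur $6-w(\theta)$ times each, and every other level occurs $6$ times. These counts are nonnegative and sum to $J$. The map is balanced because $\langle w\rangle=0$. Define

$$\Gamma_\lambda=\frac{J^3p}{288\beta}\sum_{y,\varepsilon}\varepsilon_1\varepsilon_2\varepsilon_3\,\tau_{\Phi_{\lambda,y,\varepsilon}}. \tag{14}$$

LEMMA 9. *For every $\lambda$, we have $\Gamma_\lambda=\Lambda_\lambda+2N_2-N_1$.*

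PROOF. For these maps, $f_0=2w/J$ and $f_1=f_2=-w/J$, and the other $f_i$ vanish. Thus

$$\sum_if_i(\theta)f_i(\theta')f_i(\theta'')=6J^{-3}w(\theta)w(\theta')w(\theta'').$$

The right side of (10) is a cubic polynomial in $\varepsilon$. The cubic parts of $\mu_\Phi$ and $\nu_\Phi$ are $-\sum_i\langle f_i^3\rangle$ and $2\sum_i\langle f_i^3\rangle$. Summing against $\varepsilon_1\varepsilon_2\varepsilon_3$ extracts eight times the coefficient of that monomial. For fixed $y$, the result is

$$48J^{-3}\sum\mathbb E\bigl[w_1(\theta_a)w_2(\theta_b)w_3(\theta_c)\bigr]+288J^{-3}\langle w_1w_2w_3\rangle(2N_2-N_1), \tag{15}$$

where the sum is over the six orderings of $a,b,c$.

Now let $y$ be uniform. The average of $\langle w_1w_2w_3\rangle$ is $\beta/p^2$. In the first term of (15), the arguments of $g$ are

$$(1-\lambda)\theta_a+y,\qquad \lambda\theta_b-y,\qquad -\theta_c.$$

Their sum $\Sigma$ depends on neither $y$ nor $\gamma$. As $y$ and $\gamma$ vary, they run once through all triples with sum $\Sigma$. If $c=(1-\lambda)a+\lambda b$, then $\Sigma=0$ and the expectation is $\beta/p^2$. Otherwise $\Sigma$ is uniform by (7). The three arguments are then independent and uniform, and the expectation is $0$.

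The sum of (15) over $y$ is therefore $288\beta J^{-3}p^{-1}(\Lambda_\lambda+2N_2-N_1)$. □

5.4. *The signed array.* Let $\Phi_*$ use every level six times for each $\theta$. By (10), $\tau_{\Phi_*}=(s-1)(s-2)s^{-2}N_2$. Since $\Lambda_2=0$, Lemma 9 gives

$$\Lambda_\lambda=\Gamma_\lambda-\Gamma_2,\qquad N_1=2N_2-\Gamma_2.$$

Lemmas 6 and 7 now yield

$$\tau_{\Phi_0}=\sum_{\lambda\ \mathrm{not\ small}}B_{\Phi_0}(\lambda)(\Gamma_\lambda-\Gamma_2)-\mu_{\Phi_0}\Gamma_2+\frac{s^2(2\mu_{\Phi_0}+\nu_{\Phi_0})}{(s-1)(s-2)}\,\tau_{\Phi_*}. \tag{16}$$

Substitute (14), and write the right side as $\sum_\Phi\eta_\Phi\tau_\Phi$. The functions $J\pi_i$ and $Jf_i$ are integer valued. So $B_{\Phi_0}(\lambda)$, $\mu_{\Phi_0}$ and $\nu_{\Phi_0}$ are integer multiples of $1/(J^3p^2)$. Consequently every $\Delta\eta_\Phi$ is an integer, where

$$\Delta=288\beta(s-1)(s-2)J^3p^2\le Cp^4.$$

For an integer $m\ge1$, put

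$$P=2m\Delta P_{\Phi_0},\qquad U_+=2m\Delta\sum_{\eta_\Phi<0}|\eta_\Phi|P_\Phi,\qquad U_-=2m\Delta\sum_{\eta_\Phi>0}\eta_\Phi P_\Phi. \tag{17}$$

THEOREM 2. *For large $p$, the arrays in* (17) *have the following properties:*

(i) *they have strength two and satisfy* (a) *and* (b) *of Section 3;*

(ii) *$n(U_+)+n(U_-)\le C\,n(P)(\log p)/h$;*

(iii) *$n(P)\le m\,p^Cn_M^{d+1}$.*

PROOF. Strength two follows from Lemma 4, and (b) is immediate. We have

$$I=2m\Delta\Bigl(P_{\Phi_0}-\sum_\Phi\eta_\Phi P_\Phi\Bigr).$$

By (8) and (16), its coefficients of weight three vanish. This proves (i).

The sum in (14) has $8p$ terms. The absolute values of the coefficients in $\Gamma_\lambda$ therefore total at most $8p^2J^3/(288\beta)\le J^3/9$. Lemma 8 now gives $\sum_\Phi|\eta_\Phi|\le C(\log p)/h$. All the arrays $P_\Phi$ have size $n_0$, so (ii) follows. Part (iii) follows from (6) and the bound on $\Delta$. □

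**6. Construction of orthogonal arrays with almost linear run size.** It remains to choose the parameters. For large $k$, put

$$m=\Bigl\lceil\Bigl(\frac{\log k}{\log\log k}\Bigr)^{1/3}\Bigr\rceil,\qquad L=\lceil k^{1/m}\rceil,\qquad h=m^3.$$

Let $p$ be a prime between $m^m$ and $2m^m$, and let $d$ be the least positive integer satisfying (13). Form the arrays (17), substitute them into (4), and keep $k$ factors.

THEOREM 3. *For every integer $s\ge2$ there is a constant $C_s$ such that, for every $k\ge3$, an $\mathrm{OA}(n,k,s,3)$ exists with*

$$n\le k\exp\{C_s(\log k)^{2/3}(\log\log k)^{1/3}\}.$$

*In particular, $F(k,s,3)=k^{1+o(1)}$ as $k\to\infty$.*

PROOF. The case $s=2$ follows from $s=4$ by collapsing levels, and bounded $k$ is covered by Lemma 1. So let $s\ge3$ and let $k$ be large.

Since $(\log p)/h=O(m^{-2}\log m)$, Theorem 2(ii) gives condition (c). Theorem 1 therefore yields an OA of strength three with $L^m\ge k$ factors and $K\,n(I)^m$ runs.

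We have $\log k=O(m^3\log m)$, so $\log L=O(m^2\log m)$. Also $q\ge m^{m-3}/2$, and hence $d=O(m)$. The minimality of $d$ gives $q^{d-3}<dL$. By Lemma 3 and the inequality $p\le2hq$, we have $n_M\le m^5q$ for large $m$. It follows that

$$n_M^{d+1}\le m^{5(d+1)}q^4dL\le L\exp\{O(m\log m)\}.$$

Theorem 2(iii) then gives $n(I)\le2n(P)\le L\exp\{O(m\log m)\}$. Finally, $K\le2mL^C\le\exp\{O(m^2\log m)\}$ and $L^m\le2^mk$. Therefore

$$K\,n(I)^m\le k\exp\{O(m^2\log m)\},$$

which is the asserted bound. The last statement follows from this and (1). □

We now compare these arrays with regular fractions. For a prime power $s$, an OA is *regular* if its runs form a linear space over $\mathrm{GF}(s)$. Ellenberg and Gijswijt (2017) proved that there is a constant $s_0$, with $1<s_0<s$, having the following property. Let $r_1,r_2,r_3\in\mathrm{GF}(s)$ be nonzero with sum zero. If a subset of $\mathrm{GF}(s)^u$ contains no solution of $r_1z_1+r_2z_2+r_3z_3=0$ other than $z_1=z_2=z_3$, then it has at most $3s_0^u$ elements.

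COROLLARY 1. *For every prime power $s\ge3$ there is $\delta>0$ such that, for large $k$, every regular $\mathrm{OA}(n,k,s,3)$ has $n\ge k^\delta F(k,s,3)$.*

PROOF. A regular array with $s^u$ distinct runs has a $u\times k$ generator matrix in which any three columns are linearly independent. Suitable $r_1,r_2,r_3$ exist because $s\ge3$, and the columns satisfy the hypothesis above. Thus $k\le3s_0^u$, and $n\ge(k/3)^{\log s/\log s_0}$. This known bound has exponent greater than $1$, and comparison with Theorem 3 completes the proof. □

For example, a regular three-level fraction of resolution IV needs more than $k^{1.08}$ runs for large $k$, whereas $k^{1+o(1)}$ runs suffice for a nonregular array of the same strength.

**7. Generation of nested space-filling designs.** Once Theorem 3 is available, nesting is elementary. Let level numbers $s_{ij}$ be given as in Section 2.3, all dividing a fixed integer $s$. Let $b_1>\cdots>b_u\ge1$ be integers, each dividing the one before it. Take an $\mathrm{OA}(n,k,s,3)$ from Theorem 3 and call it $A$. Choose any column vector over $\mathbb Z_s$ of length $b_1$, and let $G_i$ consist of its first $b_i$ entries. As in QAW, form the Kronecker products

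$$H_i=G_i\otimes A,\qquad i=1,\ldots,u,$$

of sizes $n_i=b_in$. In layer $i$, collapse factor $j$ by the map $y\mapsto\lfloor ys_{ij}/s\rfloor$, $0\le y<s$.

To obtain points in $[0,1)^k$, we follow the approach of Tang (1993) and He and Qian (2011). Treat each factor and each level $y$ separately. The interval $[y/s,(y+1)/s)$ consists of $n_i/s$ cells of length $1/n_i$, and level $y$ occurs $n_i/s$ times in $H_i$. First place the occurrences in $H_u$ in distinct cells of length $1/n_u$. Suppose that those in $H_{i+1}$ have been placed. They occupy distinct cells of length $1/n_i$, because $n_{i+1}$ divides $n_i$. Place the remaining occurrences in $H_i$ in the empty cells, one in each. Let $D_i$ be the resulting set of points corresponding to $H_i$.

THEOREM 4. *For fixed $s$ and $b_1,\ldots,b_u$, the designs constructed above have the following properties:*

(i) *$(H_1,\ldots,H_u)$ is an NOA of strength three with the prescribed numbers of levels;*

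(ii) *$D_1\supset\cdots\supset D_u$, and each $D_i$ is a Latin hypercube design with exactly $n_i/s^3$ points in every cell of the $s\times s\times s$ grid in any three dimensions;*

(iii) *$n_1=k^{1+o(1)}$, while every layer of any NOA of strength three with $k$ factors has more than $k$ runs.*

PROOF. Each $H_i$ is a union of $b_i$ translates of $A$, so it is an $\mathrm{OA}(n_i,k,s,3)$. The collapsing maps have groups of equal size, and each is a coarsening of the previous one. This gives (i). Part (ii) follows from the placement rule. The upper bound in (iii) is Theorem 3. For the lower bound, choose one contrast for each factor. These $k$ vectors and the constant vector are nonzero and mutually orthogonal. □

**8. Discussion and concluding remarks.** At strength three, Rao's bound is within a factor $k^{o(1)}$ of the truth for every fixed number of levels. The same exponent holds with mixed levels and with nesting. Equivalently, $k$ exactly three-wise independent uniform variables on any fixed alphabet can be defined on a uniform sample space of size $k^{1+o(1)}$.

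The result is asymptotic. Each step is explicit, but the constants are very large and the arrays contain repeated runs. They do not compete with tabulated arrays at the sizes now used in experiments.

Two questions remain open. The first is whether $F(k,s,3)=O(k)$ for some $s\ge3$. Our method loses an unbounded factor both in the restriction to a sphere and in Theorem 1. The second is whether $F(k,s,t)=k^{\lfloor t/2\rfloor+o(1)}$ for all $s$ and all $t\ge4$. Lemma 2(ii) fails at strength four, because four factors forming a rectangle in a Kronecker product are always dependent. A different product would be needed to extend the present method.

## REFERENCES

Behrend, F. A. (1946). On sets of integers which contain no three terms in arithmetical progression. *Proc. Natl. Acad. Sci. USA* **32** 331–332.

Dillon, T. (2025). Fixed-strength spherical designs. arXiv:2502.06002.

Edel, Y. (2004). Extensions of generalized product caps. *Des. Codes Cryptogr.* **31** 5–14.

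Ellenberg, J. S. and Gijswijt, D. (2017). On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression. *Ann. of Math.* **185** 339–343.

Gargano, L., Körner, J. and Vaccaro, U. (1994). Capacities: From information theory to extremal set theory. *J. Combin. Theory Ser. A* **68** 296–316.

Graver, J. E. and Jurkat, W. B. (1973). The module structure of integral designs. *J. Combin. Theory Ser. A* **15** 75–90.

Harvey, N. and Sahami, A. (2024). Explicit orthogonal arrays and universal hashing with arbitrary parameters. arXiv:2405.08787.

He, X. and Qian, P. Z. G. (2011). Nested orthogonal array-based Latin hypercube designs. *Biometrika* **98** 721–731.

Hedayat, A. S., Sloane, N. J. A. and Stufken, J. (1999). *Orthogonal Arrays: Theory and Applications.* Springer, New York.

Kuperberg, G., Lovett, S. and Peled, R. (2017). Probabilistic existence of regular combinatorial structures. *Geom. Funct. Anal.* **27** 919–972.

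Lu, Z. (2026). A constructive lower bound for the growth constant of ternary cap sets. arXiv:2611.30110.

Owen, A. B. (1992). Orthogonal arrays for computer experiments, integration and visualization. *Statist. Sinica* **2** 439–452.

Qian, P. Z. G., Ai, M. and Wu, C. F. J. (2009). Construction of nested space-filling designs. *Ann. Statist.* **37** 3616–3643.

Rao, C. R. (1947). Factorial experiments derivable from combinatorial arrangements of arrays. *Suppl. J. Roy. Statist. Soc.* **9** 128–139.

Seiden, E. (1954). On the problem of construction of orthogonal arrays. *Ann. Math. Statist.* **25** 151–156.

Sun, F., Liu, M.-Q. and Qian, P. Z. G. (2014). On the construction of nested space-filling designs. *Ann. Statist.* **42** 1394–1425.

Tang, B. (1993). Orthogonal array-based Latin hypercubes. *J. Amer. Statist. Assoc.* **88** 1392–1397.

Yekhanin, S. (2026). Nonlinear fixed-distance codes via real lifts of moment configurations. arXiv:2610.19960.

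Yekhanin, S. and Dumer, I. (2004). Long nonbinary codes exceeding the Gilbert–Varshamov bound for any fixed distance. *IEEE Trans. Inform. Theory* **50** 2357–2362.
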